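\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\RR{{\mathfrak R}}
\def\WD{{\mathbb W}({\mathbb D}_m)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\begin{document}

\title[Superelliptic prymians]{A short proof of Zarhin's theorem on
superelliptic prymians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zarhin proved that certain Prym varieties attached to curves $y^p=f(x)$, with
$f$ an odd polynomial with large Galois group, have endomorphism ring
$\Z[\zeta_p]$ and are not jacobians. We give a short self-contained proof. It
rests on the fact that a division algebra of odd dimension has no automorphism
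of order two. In an appendix we remove the parity assumption from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a family of Prym varieties with multiplication by
$\Z[\zeta]$, where $p$ is an odd prime and $\zeta=\zeta_p=e^{2\pi i/p}$. We
begin by describing the family.

Fix an integer $r\ge 2$ and set
$$m=pr-1\ge 5,\qquad n=2m+1=2pr-1 .$$
Let $f\in\C[x]$ be an odd polynomial of degree $n$ with distinct roots. Its set
of roots has the form $\RR_f=\{0,\pm\beta_1,\dots,\pm\beta_m\}$. The smooth
projective curve $C$ with affine equation $y^p=f(x)$ has the commuting
automorphisms
$$\delta(x,y)=(x,\zeta y),\qquad \iota(x,y)=(-x,-y).$$
We use the same letters for the induced automorphisms of its jacobian $J$, and
also write $\delta$ for the restriction of $\delta$ to the prymian
$$P=(1-\iota)J .$$
The involution $\iota$ fixes just two points of $C$. Hence the canonical
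polarization of $J$ restricts to $2\Xi$, where $\Xi$ is a principal polarization
of $P$ \cite[Sect.~3]{MumfordP}. Like the polarization of $J$, it is
$\delta$-invariant.

For a subfield $K\subset\C$, let $\bar K$ be its algebraic closure in $\C$ and
$\Gal(K)=\Gal(\bar K/K)$. When $f\in K[x]$, the image $\Gal(f)$ of $\Gal(K)$ in
the symmetric group on $\RR_f$ consists of signed permutations
$\pm\beta_i\mapsto\pm\epsilon_i\beta_{s(i)}$ with $\epsilon_i\in\{1,-1\}$. The
signed permutations with $\prod_i\epsilon_i=1$ make up the Weyl group $\WD$.
Through $\Gal(f)$, the group $\Gal(K)$ acts on the $m$-dimensional space
$V_f^-$ of odd functions $\RR_f\to\F_p$.

We prove the following theorem of Zarhin \cite[Th.~1.1]{Z26}, who had earlier
treated $p=3$ in \cite{ZTrig}. Endomorphisms and abelian subvarieties are always
taken over $\C$.

\begin{thm}\label{main0}
With the notation above, the following hold.
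\begin{itemize}
\item[(i)]
\begin{itemize}
\item[(1)] $(P,\Xi)$ is not isomorphic to the canonically polarized jacobian of
a smooth projective curve.
\item[(2)] The eigenvalues of $\delta^*$ on the space $\Omega^1(P)$ of
differentials of the first kind are the $\zeta^{-j}$, $1\le j\le p-1$, with
multiplicities
$$d_j=rj\quad(j\text{ even}),\qquad d_j=rj-1\quad(j\text{ odd}).$$
Their greatest common divisor is $1$ for even $r$ and $2$ for odd $r$.
\end{itemize}
\item[(ii)] Let $K\subset\C$ be a field with $\zeta\in K$ and $f\in K[x]$.
\begin{itemize}
\item[(a)] Both $P$ and $\delta$ are defined over $K$, and the $\Gal(K)$-module
$P^\delta$ of fixed points of $\delta$ is canonically isomorphic to $V_f^-$.
\item[(b)] If $r$ is even and $\Gal(f)=\WD$, then
\begin{itemize}
\item[(b1)] $\End(P)=\Z[\delta]\cong\Z[\zeta]$, so that $P$ is absolutely simple;
\item[(b2)] even without its polarization, $P$ is not isomorphic to a jacobian
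or to a product of jacobians of smooth projective curves.
\end{itemize}
\end{itemize}
\end{itemize}
\end{thm}

\begin{rem}\label{scheme}
The hard assertion is (b1). In \cite{Z26} it is deduced from two general
theorems. The first \cite[Th.~6.11]{ZSurvey} determines the centralizer of
$\delta$ in $\End(P)\otimes\Q$; see \cite[Sects.~2, 3]{ZMZ}, where such a
criterion is built on the structure theory of semisimple algebras, Silverberg's
theorem on fields of definition of endomorphisms, and minimal covers of finite
groups. The second \cite[Th.~2.3]{ZCamb} determines the center by means of the
Hodge group.

We use neither theorem and none of these tools. The point is to start with the
$\delta$-stable abelian subvarieties of $P$. Since $V_f^-$ is simple and the
$d_j$ are coprime, these are only $0$ and $P$. Since the $d_j$ are distinct, it
follows at once that $\End(P)\otimes\Q$ is a division algebra over $\Q(\zeta)$.
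Its dimension divides the odd number $m$, so the Galois group acts on it through
a quotient of odd order. But $\WD$ has no nontrivial quotient of odd order.
Hence every endomorphism is a scalar on $P^\delta$, and (b1) follows.
\end{rem}

\begin{rem}
Several ingredients are not new. The computation in Subsection~\ref{forms} and
the passage from (b1) to (b2) follow \cite{Z26}. The description of fixed points
by ramification points goes back to Poonen and Schaefer \cite{PS,Schaefer}.
Lemma~\ref{notjac} is a case of a bound that Zarhin \cite[Sect.~2]{ZJac} derived
from the holomorphic Lefschetz formula; we only write down $r$ differentials,
which is the easy half of the computation of Chevalley and Weil \cite{CW}. The
count of conjugates in Lemma~\ref{sub} is adapted from \cite[Th.~3.5]{ZMZ}, where
it is applied to isotypic components. Step~3 in the proof of
Theorem~\ref{main} is the argument of \cite[Lemma~3.8]{ZMZ}. All of these are
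proved below. Apart from textbook facts on curves and abelian varieties, the
proofs use only Torelli's theorem.
\end{rem}

Section~\ref{group} contains the one fact about $V_f^-$ that we need. In
Section~\ref{geom} we study $P$ and prove Theorem~\ref{main0}. The Appendix
(Section~\ref{appen}), on which that proof does not depend, shows that (b1) and
(b2) are also true for odd $r$.

\section{Signed permutations and odd functions}\label{group}

From now on $K$ is as in Theorem~\ref{main0}(ii). Let
$S\cong(\Z/2\Z)^{m-1}$ be the group of sign changes
$\pm\beta_i\mapsto\pm\epsilon_i\beta_i$ with $\prod_i\epsilon_i=1$. We call
$\Gal(f)$ {\sl large} if it contains $S$ and is doubly transitive on the $m$
pairs $\{\pm\beta_i\}$. For instance, $\WD$ is large.

\begin{lem}\label{module}
Let $\Gal(f)$ be large and let $L/K$ be a finite Galois extension of odd degree
(possibly $L=K$). Then $V_f^-$ is a simple $\Gal(L)$-module and
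$\End_{\Gal(L)}(V_f^-)=\F_p$.
\end{lem}

\begin{proof}
The image $N$ of $\Gal(L)$ in $\Gal(f)$ is normal of odd index, so it contains
every element of $2$-power order. In particular $S\subset N$. Any two pairs are
interchanged by some element of $\Gal(f)$, and a suitable odd power of this
element has $2$-power order. So $N$ is transitive on the pairs.

The space $V_f^-$ is the direct sum of the $m$ lines $\ell_i$ of odd functions
supported on $\{\pm\beta_i\}$. The group $S$ acts on $\ell_i$ by the character
$\epsilon\mapsto\epsilon_i$, and these characters are distinct because $m\ge3$
and $p\ne2$. Hence a nonzero $N$-submodule contains some $\ell_i$, and then all
of them. An $N$-endomorphism preserves $\ell_1$, so it has an eigenvalue in
$\F_p$; by simplicity it is a scalar.
\end{proof}

\section{Prymians and their endomorphisms}\label{geom}

\begin{sect}\label{rank}
{\bf Cyclotomic multiplication.} Put $E=\Q(\zeta)$ and
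$\Phi_p(t)=1+t+\dots+t^{p-1}$. The element $1-\zeta$ has norm $p$. So every
finitely generated torsion-free $\Z[\zeta]$-module $M$ satisfies
\begin{equation}\label{index}
\#\bigl(M/(1-\zeta)M\bigr)=p^{\dim_E(M\otimes\Q)} .
\end{equation}
Let $X$ be a complex abelian variety with an automorphism $\delta$ such that
$\Phi_p(\delta)=0$. We let $\zeta$ act as $\delta$ and put
$$\rk X=\dim_E H_1(X,\Q)=2\dim X/(p-1).$$
By \eqref{index} for $M=H_1(X,\Z)$, the map $1-\delta$ is an isogeny whose
kernel $X^\delta$ has order $p^{\rk X}$. A {\sl $\delta$-subvariety} of $X$ is
a $\delta$-stable abelian subvariety; what we have said applies to it as well.

Recall also that if $X$ is defined over $K$, then each of its endomorphisms and
abelian subvarieties is defined over a finite extension of $K$.
\end{sect}

\begin{sect}\label{forms}
{\bf Differentials.} As $p\nmid n$, the map $x:C\to\mathbb P^1$ is totally
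ramified at the points $Q_\alpha=(\alpha,0)$, $\alpha\in\RR_f$, and at one point
$\infty$. It is unramified elsewhere, so $C$ has genus $m(p-1)$. Consider the
forms
$$\omega_{ij}=x^i\,dx/y^j,\qquad 1\le j\le p-1,\quad 0\le i\le 2rj-2 .$$
The order of $\omega_{ij}$ at each $Q_\alpha$ is at least $p-1-j$, and its order
at $\infty$ is $nj-p(i+1)-1\ge p-1-j$. So these forms are holomorphic. They are
linearly independent and their number is $\sum_j(2rj-1)=m(p-1)$. Thus they are a
basis of $\Omega^1(C)=\Omega^1(J)$, and
$$\delta^*\omega_{ij}=\zeta^{-j}\omega_{ij},\qquad
\iota^*\omega_{ij}=(-1)^{i+j+1}\omega_{ij}.$$
In particular $\Phi_p(\delta)=0$ on $J$.

Pull-back by $1-\iota:J\to P$ identifies $\Omega^1(P)$, compatibly with
$\delta^*$, with $(1-\iota^*)\Omega^1(J)$. This is the span of the $\omega_{ij}$
with $i\equiv j \pmod 2$. Counting such $i$ gives the multiplicities $d_j$ of
Theorem~\ref{main0}. Their sum is $m(p-1)/2$, so $\rk P=m$. They are
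{\sl distinct}, because $d_{j+1}-d_j=r\pm1>0$. Finally,
$\gcd(d_1,d_2)=\gcd(r-1,2)$, and all $d_j$ are even when $r$ is odd.
\end{sect}

\begin{sect}\label{fixed}
{\bf Fixed points.} The curve $C$, the point $\infty$ and the maps $\delta,\iota$
are defined over $K$; hence so are $P$ and its automorphism $\delta$. Let
$q_\alpha\in J$ be the class of $Q_\alpha-\infty$. It is fixed by $\delta$, and
$pq_\alpha=0$ because $p(Q_\alpha-\infty)$ is the divisor of $x-\alpha$. We get a
canonical homomorphism of Galois modules
$$V_f^-\to P^\delta,\qquad
\phi\mapsto\sum_{\alpha\in\RR_f}\phi(\alpha)q_\alpha
=(1-\iota)\sum_{i=1}^m\phi(\beta_i)q_{\beta_i}.$$
Let $\phi$ lie in its kernel and lift the values $\phi(\alpha)$ to integers
$a_\alpha$. Then $\sum a_\alpha(Q_\alpha-\infty)$ is the divisor of a function
$g$. This divisor is $\delta$-invariant, so $g$ is an eigenvector of $\delta^*$,
that is, $g=y^kh(x)$ with $k\in\Z$ and $h\in\C(x)$. Taking orders at $Q_\alpha$
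gives $a_\alpha\equiv k\pmod p$ for all $\alpha$. Thus $\phi$ is constant and
odd, hence zero. Both groups have order $p^m$, so the map is an isomorphism.
\end{sect}

We use Torelli's theorem in the following form \cite[Sect.~12]{Milne}: for a
smooth projective curve $B$ of genus at least $2$, the group $\Aut(B)$ embeds in
the automorphism group of the canonically polarized jacobian, and the latter is
generated by $\Aut(B)$ and $-1$.

\begin{lem}\label{notjac}
If $\Theta$ is any $\delta$-invariant principal polarization of $P$, then
$(P,\Theta)$ is not a canonically polarized jacobian.
\end{lem}

\begin{proof}
Suppose that it is the jacobian of a curve $B$, necessarily of genus
$m(p-1)/2\ge5$. By Torelli's theorem, the square
$\delta=(\delta^{(p+1)/2})^2$ is induced by an automorphism $\tau$ of $B$ of
order $p$. No nonzero holomorphic form is $\tau$-invariant, so
$B/\langle\tau\rangle\cong\mathbb P^1$. By the Hurwitz formula there are
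$m+2=pr+1$ branch points $c_k$. Choose the coordinate $t$ on $\mathbb P^1$ so
that they are all finite. By Kummer theory $\C(B)=\C(t,z)$, where
$$\tau^*z=\zeta z,\qquad z^p=\prod_{k=1}^{pr+1}(t-c_k)^{a_k},\qquad
1\le a_k\le p-1 .$$
As $\infty$ is not a branch point, $\sum a_k=pb$ for an integer $b$, and clearly
$b\ge r+1$. For $0\le i\le r-1$, the form $t^i\,dt/z$ has order at least
$p-1-a_k\ge0$ above $c_k$ and order $b-i-2\ge0$ above $\infty$. These are $r$
independent holomorphic forms with eigenvalue $\zeta^{-1}$, whereas $d_1=r-1$.
\end{proof}

\begin{lem}\label{sub}
Let $\Gal(f)$ be large and let $Y$ be a minimal nonzero $\delta$-subvariety of
$P$. Then $\dim P/\dim Y$ is an integer that divides every $d_j$.
\end{lem}

\begin{proof}
The group $\Gal(K)$ fixes $\delta$ and $\zeta$. So each Galois conjugate of $Y$
is a minimal nonzero $\delta$-subvariety, and the multiplicity $e_j$ of
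$\zeta^{-j}$ on its differentials is the same as for $Y$. Choose conjugates
$Y_1,\dots,Y_k$, with $k$ maximal, such that the sum map
$Y_1\times\dots\times Y_k\to P$ has finite kernel. Let $Z$ be its image. Every
conjugate of $Y$ meets $Z$ in positive dimension and therefore, being minimal,
lies in $Z$. Thus $Z$ is the sum of all the conjugates, and $Z^\delta$ is a
nonzero Galois submodule of $P^\delta\cong V_f^-$. By Lemma~\ref{module},
$Z^\delta=P^\delta$. Comparing orders gives $\rk Z=\rk P$, so $Z=P$. Hence
$\dim P=k\dim Y$ and $d_j=ke_j$.
\end{proof}

The next statement contains \cite[Th.~3.5]{Z26}, where a further condition is
imposed on normal subgroups.

\begin{thm}\label{main}
If $r$ is even and $\Gal(f)$ is large, then $\End(P)=\Z[\delta]$.
\end{thm}

\begin{proof}
Put $R=\End(P)$ and $D=R\otimes\Q$, and identify $\Q[\delta]\subset D$ with $E$.
The $d_j$ are coprime, so by Lemma~\ref{sub} the only $\delta$-subvarieties of
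$P$ are $0$ and $P$. If $v\in R$ and $v\delta=\delta^av$ with $1\le a\le p-1$,
then $v(P)$ is a $\delta$-subvariety. Therefore
\begin{equation}\label{isog}
\text{every nonzero $v\in R$ with $v\delta=\delta^av$, $1\le a\le p-1$, is an
isogeny.}
\end{equation}

{\bf Step 1:} {\sl $\delta$ is central in $R$.}
For $v$ as in \eqref{isog}, the map $v^*$ carries the $\zeta^{-1}$-eigenspace of
$\delta^*$ in $\Omega^1(P)$ isomorphically onto the $\zeta^{-a}$-eigenspace. So
$d_1=d_a$, which forces $a=1$. Now take any $u\in R$ and put
$$u_a=\sum_{i=0}^{p-1}\delta^{-ai}u\,\delta^i\qquad(0\le a\le p-1).$$
Then $u_a\delta=\delta^au_a$, so $u_a=0$ for $a\ge2$. From $\Phi_p(\delta)=0$ we
get $u_0=0$ and $\sum_au_a=pu$. Hence $pu=u_1$ commutes with $\delta$, and so
does $u$.

{\bf Step 2:} {\sl every $u\in R$ acts on $P^\delta$ as a scalar.}
By Step~1 and \eqref{isog}, $D$ is a division algebra with $E$ in its center.
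Since $H_1(P,\Q)$ is a vector space over $D$, the number $\dim_ED$ divides
$m=pr-1$ and is therefore {\sl odd}.

It follows that the $E$-algebra $D$ has no automorphism of order $2$. Indeed,
such an automorphism would give a decomposition $D=D^+\oplus D^-$ into
eigenspaces with $D^-\neq0$. Multiplication by a nonzero element of $D^-$ would
be an $E$-linear bijection of $D$ interchanging $D^+$ and $D^-$, and $\dim_ED$
would be even.

The group $\Gal(K)$ acts on the $E$-algebra $D$ by
${}^\sigma u=\sigma u\sigma^{-1}$. As $R$ is finitely generated, the kernel of
this action is $\Gal(L)$ for a finite Galois extension $L/K$. We have just seen
that $\Gal(L/K)$ has no element of order $2$, so $[L:K]$ is odd. Each $u\in R$
preserves $P^\delta\cong V_f^-$ and commutes with $\Gal(L)$. By
Lemma~\ref{module}, it acts on $P^\delta$ as a scalar.

{\bf Step 3:} {\sl $R=\Z[\delta]$.}
Given $u\in R$, Step~2 provides $c\in\Z$ such that $u-c$ kills the kernel of the
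isogeny $1-\delta$. Then $u-c\in R(1-\delta)=(1-\delta)R$. So $R/(1-\delta)R$
has at most $p$ elements, and \eqref{index} gives $D=E$. Thus $R$ is an order of
$E$ containing the maximal order $\Z[\delta]$, and the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
Assertions (i)(2) and (ii)(a) were proved in Subsections \ref{forms} and
\ref{fixed}. Assertion (i)(1) is Lemma~\ref{notjac} with $\Theta=\Xi$, and (b1)
is a case of Theorem~\ref{main}.

It remains to deduce (b2) from (b1). Let $\Theta$ be any polarization of $P$. Its
Rosati involution $u\mapsto u'$ is an automorphism of the field $E$, so
$\delta'\delta$ is a power of $\delta$. By positivity
\cite[Sect.~21]{MumfordAV}, the trace of $\delta'\delta$ on $H_1(P,\Q)$ is
positive, while every power of $\delta$ other than $1$ has trace $-m$. Hence
$\delta'\delta=1$, which says that $\Theta$ is $\delta$-invariant. By
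Lemma~\ref{notjac}, no polarization makes $P$ a jacobian. Being simple, $P$ is
not a product of two or more nonzero jacobians either.
\end{proof}

\section{Appendix: odd values of $r$}\label{appen}

When $r$ is odd, $m$ is even and the parity argument is not available. Instead we
use the fact that $\WD$ is generated by {\sl reflections}, that is, by linear
involutions whose $(-1)$-eigenspace is a line. The argument is in the spirit of
the use of pseudoreflections in the study of monodromy groups \cite{BH,Katz}.

\begin{thm}\label{odd}
If $\Gal(f)=\WD$, then assertions {\rm (b1)} and {\rm (b2)} of
Theorem~\ref{main0} hold for every $r\ge2$.
\end{thm}

\begin{proof}
Since $\gcd(d_j)\le2$, Lemma~\ref{sub} shows that every nonzero
$\delta$-subvariety of $P$ has rank at least $m/2>2$.

The $p$-adic Tate module $T$ of $P$ is free of rank $m$ over the discrete
valuation ring $\Z_p[\zeta]$, and $T/(1-\zeta)T\cong P^\delta$ canonically. Put
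$U=T[1/p]$; its subspaces and their dimensions are taken over $\Q_p(\zeta)$. Let
$\Gamma$ be the image of $\Gal(K)$ in $\Aut_{\Z_p[\zeta]}(T)$, a compact group,
and let $H$ be the subgroup generated by the reflections in $\Gamma$.

Suppose that $g\in\Gamma$ acts on $P^\delta$ as a reflection. Then
$g^2\equiv1\pmod{1-\zeta}$, so $g^{2p^k}\to1$ as $k\to\infty$. Any limit point
$s\in\Gamma$ of the sequence $g^{p^k}$ satisfies $s^2=1$ and
$s\equiv g\pmod{1-\zeta}$. As $p$ is odd, $T$ is the direct sum of the two
eigenmodules of $s$, and reduction shows that $s$ is a reflection. Now $\WD$ is
generated by the signed transpositions $\beta_i\leftrightarrow\pm\beta_j$, which
are reflections of $V_f^-$. Hence $H$ and $\Gal(K)$ have the same image in
$\Aut(P^\delta)$. In particular $H$ is irreducible on $P^\delta$, and therefore
on $U$.

Let $v\in\End(P)$ satisfy $v\delta=\delta^av$ with $1\le a\le p-1$, so that $v$
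is semilinear on $U$. Let $\sigma\in\Gal(K)$ act on $U$ as a reflection $s$, and
let $\ell$ be the line $(s-1)U$. The endomorphism $w=v-{}^\sigma v$ also
satisfies $w\delta=\delta^aw$, so $w(P)$ is a $\delta$-subvariety. On $U$ we have
$$ws=vs-sv=v(s-1)-(s-1)v,$$
whence $wU\subset v\ell+\ell$ and $\rk w(P)=\dim wU\le2$. Thus $w=0$, and we
conclude that $v$ commutes with $H$.

If $v\ne0$, the $H$-stable subspace $vU$ must be $U$. This proves \eqref{isog},
so $\delta$ is central by Step~1 in the proof of Theorem~\ref{main}. The previous
paragraph, with $a=1$, now shows that every endomorphism commutes with $H$. By
Lemma~\ref{module} it acts on $P^\delta$ as a scalar, and Step~3 gives (b1).
Neither Step~1, nor Step~3, nor the deduction of (b2) from (b1) used the parity
of $r$.
\end{proof}

\end{document}
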